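\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{{\bf v}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Scale-invariant bounds for a singular PDE-ODE chemotaxis system]{Scale-invariant bounds and asymptotics of large radial solutions to a singular PDE-ODE chemotaxis system in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a PDE-ODE model of tumor angiogenesis with logarithmic sensitivity in $\R^3$, where its entropy is supercritical. For radial data of any size, possibly discontinuous, we prove that the cell density $u$ and the signal $c$ satisfy $|x|^2u+|x||\nabla\ln c|\le K$ near the origin, uniformly in time, with an absolute constant $K$. We obtain global weak solutions which obey this bound, are bounded away from the origin, and converge to equilibrium. For smooth radial solutions the bound rules out implosion, and we also exclude blow-up with a self-similar profile. The underlying Morrey estimate is uniform in the cell diffusivity and becomes subcritical as the diffusivity vanishes. The proof rests on two exponential balance laws, one propagating outwards and one inwards. We do not exclude a non-self-similar singularity of exactly critical size at the origin.
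\end{abstract}

\subjclass[2020]{35B45, 35B40, 35B44, 35Q92, 92C17}
\keywords{Chemotaxis, large data, supercritical problem, scale-invariant estimate, discontinuous initial data, effective viscous flux}

\maketitle

\section{Introduction}

The subject of this paper is the chemotaxis model
\begin{equation}\label{ks}
\begin{cases}
u_t=\nu\Delta u-\nabla\cdot(\xi u\nabla\ln c),\\
c_t=-\mu uc .
\end{cases}
\end{equation}
Levine, Sleeman and Nilsen-Hamilton \cite{LSN} used it for the onset of tumor angiogenesis. Endothelial cells of density $u$ climb the gradient of a growth factor $c$, which they consume and which does not diffuse. The system also belongs to the family proposed by Keller and Segel \cite{KS} for bacterial bands. The positive constants $\nu,\xi,\mu$ can be scaled to one. We take $\xi=\mu=1$ throughout, and $\nu=1$ except in Theorem \ref{th3}.

The Cole-Hopf type substitution $\bv=-\nabla\ln c$ of \cite{LS,WH} removes the singularity at $c=0$ and leads to the parabolic-hyperbolic system
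\begin{equation}\label{hp}
\begin{cases}
u_t-\nabla\cdot(u\bv)=\Delta u,\\
\bv_t-\nabla u=0 .
\end{cases}
\end{equation}
We consider it in $\R^3$, with
\begin{equation}\label{ic}
(u,\bv)(x,0)=(u_0,\bv_0)(x),\qquad (u_0-1,\bv_0)\in L^2(\R^3).
\end{equation}

In one dimension, large solutions of \eqref{hp} are global and relax to equilibrium \cite{GXZZ,LPZ}. In higher dimensions, local existence and continuation criteria were given in \cite{LLZ,FZ}. Global solutions near the constant state were constructed in \cite{LLZ,Hao,DL,WXY}, and under weaker smallness assumptions in \cite{WWZ}. Peng, Wang and Zhu \cite{PWZ} treated discontinuous data in $\R^2$, of large amplitude but small $L^2$ norm. For large data in three dimensions, the available results concern neighbouring models. Corrias, Perthame and Zaag \cite{CPZ} obtained weak solutions for less singular sensitivities. Winkler \cite{Win} obtained radial renormalized solutions when the signal diffuses. Shi, Wang and Yang \cite{SWY} recently proved global regularity when the signal diffuses and the sensitivity is constant. Without cell diffusion, gradients can blow up \cite{Na}.

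The obstacle for \eqref{hp} is supercriticality. The system is invariant under
\[
(u,\bv)\mapsto(\lambda^2u,\lambda\bv)(\lambda x,\lambda^2t),
\]
so the critical spaces in $\R^3$ are $L^{3/2}\times L^3$. The entropy controls only $L\log L\times L^2$. This leaves room for implosion, in which a converging wave becomes so strong that diffusion is negligible. Implosion is known to occur for viscous compressible fluids in $\R^3$, even under radial symmetry \cite{MRRS}. To our knowledge, no estimate at the critical level has been available for large solutions of \eqref{hp} in $\R^3$. Our goal is to prove such an estimate for all radial solutions, meaning $u=u(r,t)$ and $\bv=v(r,t)x/r$ with $r=|x|$.

We start, as in \cite{PWZ}, from the effective viscous flux ${\bf F}=\nabla u+u\bv$ and the relation $\bv_t+u\bv={\bf F}$. With $w=-\ln c$ one has ${\bf F}=e^{-w}\nabla(e^wu)$, a form familiar from \cite{FT,CPZ}. We also use the mass function $m=\int_0^rs^2u\,ds$, as in \cite{JL}. The new step is to compare $m/r$ with the deviation $\omega$ of $w$ on the sphere $|x|=r$ from its mean over the ball. Roughly speaking,
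\[
\omega-0.46\sqrt{m/r}\ \text{ is controlled from inside},\qquad
\omega+2\sqrt{m/r}\ \text{ from outside}.
\]
The first bound is what makes the second one close. Neither is proved by a maximum principle, since $w$ does not diffuse. Instead we derive balance laws for the exponentials of these quantities, in which the terms containing ${\bf F}$ cancel exactly. We integrate these laws in time and treat $r$ as the evolution variable.

\begin{definition}[Weak solutions]\label{def}
A pair $(u,\bv)$ is a weak solution of \eqref{hp}-\eqref{ic} if $u,\bv,\nabla u,u\bv\in L^1_{loc}(\R^3\times[0,\infty))$ and, for every $\Psi\in C_0^\infty(\R^3\times[0,\infty))$,
\begin{gather*}
\int u_0\Psi(\cdot,0)\,dx+\iint\big(u\Psi_t-(\nabla u+u\bv)\cdot\nabla\Psi\big)dxdt=0,\\
\int \bv_0\Psi(\cdot,0)\,dx+\iint\big(\bv\Psi_t-u\nabla\Psi\big)dxdt=0 .
\end{gather*}
\end{definition}

We measure the data by
\[
\theta_0=\norm{u_0-1}_{L^2}^2+\norm{\bv_0}_{L^2}^2,\qquad
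A=\norm{u_0}_{L^\infty}^{1/2}+\norm{\bv_0}_{L^\infty}+\theta_0^{1/2}\ge1 .
\]

\begin{theorem}\label{th1}
There are absolute constants $K>0$ and $\delta\in(0,1)$ with the following property. Let $(u_0,\bv_0)$ be radial, with $u_0\ge0$ and $(u_0-1,\bv_0)\in L^2\cap L^\infty(\R^3)$. Then \eqref{hp}-\eqref{ic} has a global radial weak solution, with $u\ge0$ continuous for $x\ne0$, $t>0$, such that for all $t\geq0$
\begin{align}
\frac1r\int_{B_r}u\,dx+r|v(r,t)|&\le K(1+Ar^\delta)^2, &&0<r\le1,\label{morrey}\\
|x|^2u(x,t)+|x||\bv(x,t)|&\le K, &&0<|x|\le r_*:=\tfrac12A^{-1/\delta},\label{point}\\
u(x,t)+|\bv(x,t)|&\le C(A), &&|x|\ge r_* .\label{outer}
\end{align}
Moreover, for all $\rho>0$, $1\le p_1<\frac32$ and $2<p_2<3$,
\begin{equation}\label{asym}
\norm{(u-1,\bv)}_{L^\infty(|x|\ge\rho)}+\norm{u-1}_{L^{p_1}(B_1)}+\norm{\bv}_{L^{p_2}(\R^3)}\to0\quad\text{as }t\to\infty .
\end{equation}
\end{theorem}

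The same bounds hold for the classical solution and restrict how it could break down.

\begin{theorem}\label{th2}
Let $(u_0-1,\bv_0)\in H^3(\R^3)$ be radial with $u_0\ge0$, and let $T_*$ be the lifespan of the $H^3$ solution. Then \eqref{morrey}-\eqref{outer} hold on $[0,T_*)$. If $T_*<\infty$, then:
\begin{itemize}
\item[(i)] the singularity has exactly critical size, in the sense that
\[
8\pi\le\limsup_{r\to0}\ \sup_{t<T_*}\ \frac1r\int_{B_r}u\,dx\le K;
\]
\item[(ii)] it has no self-similar profile: if $0<b\le\frac12$, $\tau=T_*-t$, and $(\tau^{2-2b}u,\tau^{1-b}\bv)(\tau^by,t)$ converges locally uniformly to a smooth pair as $\tau\to0$, then this pair is zero.
\end{itemize}
\end{theorem}

\begin{remark}{\em
No smallness is assumed, and the data in Theorem \ref{th1} may have arbitrarily large jumps. The constant in \eqref{point} does not depend on the data. In particular $(u,\bv)$ stays bounded in the critical space $L^{3/2,\infty}\times L^{3,\infty}$ near the origin. In (ii), the case $b<\frac12$ is implosion. The case $b=\frac12$ is the counterpart of Leray's self-similar scenario, which was excluded for the Navier-Stokes equations in \cite{NRS}.}
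\end{remark}

\begin{remark}{\em
These results fall short of global smoothness. We do not exclude a non-self-similar singularity at the origin within the window in (i). We do not claim that the weak solution is unique, and we do not treat non-radial data.}
\end{remark}

For the original model we keep track of the cell diffusivity, which is small in \cite{LSN} (see the discussion in \cite{Na}).

\begin{theorem}\label{th3}
Let $0<\nu\le1$ and $\xi=\mu=1$. Let $c_0>0$ be radial, and let $u_0$ and $\bv_0=-\nabla\ln c_0$ be as in Theorem \ref{th1}. Then \eqref{ks} has a global radial weak solution such that, for $0<r=|x|\le1$ and $t\ge0$,
\begin{equation}\label{nu}
\frac1r\int_{B_r}u\,dx\le K(\nu+Ar^\delta)^2,\qquad
c(x,t)\ge c_0(x)\,|x|^{K\nu}e^{-KA^2(1+t)},
\end{equation}
with absolute constants $K$ and $\delta$. For every $\rho>0$ and $\sigma<1$, the function $e^{\sigma t}c/c_0$ is bounded on $\{|x|\ge\rho,\ t\ge0\}$.
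\end{theorem}

Thus the signal can vanish only at the origin, and at most to order $K\nu$. As $\nu\to0$, the bounds \eqref{nu} become subcritical.

Section 2 contains known facts and the basic radial identities. The a priori estimates, which are the heart of the paper, are in Section 3. Theorem \ref{th1} is proved in Section 4, and Theorems \ref{th2} and \ref{th3} in Section 5.

\section{Preliminaries}

{\bf Notations}.
\begin{itemize}
\item $C$, $C_i$ and $K$ are absolute constants unless a dependence is shown. $C$ and $K$ may change from line to line.
\item $D=r\partial_r$. The subscript $0$ on a function denotes its value at $t=0$.
\item $\Omega_0=\R^3$, and $\Omega_\varepsilon=\{\varepsilon<|x|<1/\varepsilon\}$ for $0<\varepsilon\le\frac12$.
\end{itemize}

\begin{lemma}[\cite{LLZ,FZ}]\label{local}
If $(u_0-1,\bv_0)\in H^3(\R^3)$, then \eqref{hp}-\eqref{ic} has a unique $H^3$ solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $\int_0^{T_*}\norm{\bv}_{L^6}^4dt=\infty$.
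\end{lemma}

We also need the De Giorgi-Nash-Moser estimates.

\begin{lemma}[{\cite[Ch.~III]{LSU}, \cite[Ch.~VI]{Lie}}]\label{dgnm}
Let $u\ge0$ be a bounded weak solution of $u_t=\nabla\cdot(\nabla u+u\bv)$ in $B_R(x_0)\times[0,T)$, where $R|\bv|\le b$. Then
\[
u(x_0,t)\le C(b)\Big(\norm{u_0}_{L^\infty}+R^{-3}\sup_{t'<T}\int_{B_R(x_0)}u(x,t')\,dx\Big).
\]
On interior parabolic cylinders $u$ is H\"older continuous, with a norm controlled by $b$, $R$, $\sup u$ and the distance to the parabolic boundary.
\end{lemma}

We work simultaneously with the radial $H^3$ solution on $\Omega_0$ and with radial solutions on $\Omega_\varepsilon$ which satisfy ${\bf F}\cdot x=0$ on $\partial\Omega_\varepsilon$. We call these \emph{regular} if $u\ge0$ and $u,u_r,v$ are continuous. With $m(r,t)=\int_\varepsilon^rs^2u\,ds$, they satisfy
\begin{equation}\label{rad}
m_t=r^2(u_r+uv),\qquad v_t=u_r .
\end{equation}
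Define
\[
w=\int_\varepsilon^rv_0\,ds+\int_0^tu\,dt',\qquad
\omega=\frac1{r^3}\int_\varepsilon^rs^3v\,ds,\qquad \bar w=w-\omega ,
\]
so that $w_t=u$ and $w_r=v$. For $\varepsilon=0$, $\bar w$ is the mean of $w$ over $B_r$. We use the scale-invariant quantities
\[
X=m/r,\qquad U=r^2u,\qquad V=rv .
\]
For a function $f(r,t)$ we set
\[
\av f(r,t)=e^{-w(r,t)}\Big(e^{w_0(r)}f(r,0)+\int_0^t(e^wuf)(r,t')\,dt'\Big).
\]
Since $(e^w)_t=e^wu\ge0$, this is the average of $f(r,\cdot)$ with respect to a probability measure on $[0,t]$.

\begin{lemma}\label{ident}
A regular solution satisfies
\begin{gather}
DX=U-X,\qquad X_t=Du+uV,\qquad D\bar w=3\omega,\qquad D\omega=V-3\omega,\label{id1}\\
\bar w_t=r^{-3}\big(3m+\varepsilon^3u(\varepsilon,t)\big)\ge3X/r^2,\label{id2}\\
V=X-\av X+e^{w_0-w}V_0 .\label{id3}
\end{gather}
\end{lemma}

\begin{proof}
The relations \eqref{id1} follow from the definitions and \eqref{rad}. Integrating $\omega_t=r^{-3}\int_\varepsilon^rs^3u_s\,ds$ by parts gives \eqref{id2}. By \eqref{rad}, $(e^wV)_t=e^w(Du+uV)=e^wX_t$. An integration by parts in time gives \eqref{id3}.
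\end{proof}

\begin{lemma}\label{entropy}
Let $h(u)=u\ln u-u+1$. A regular solution satisfies
\begin{equation}\label{ent}
\int_{\Omega_\varepsilon}\Big(h(u)+\frac{|\bv|^2}2\Big)dx+4\int_0^t\!\!\int_{\Omega_\varepsilon}|\nabla\sqrt u|^2dxdt'\le\theta_0 .
\end{equation}
Consequently $\int_Eu\,dx\le C(|E|+\theta_0)$ for all measurable $E\subset\Omega_\varepsilon$, and
\begin{equation}\label{far}
|v(r,t)|\le e^{w_0-w}\norm{\bv_0}_{L^\infty}+C(1+\theta_0)r^{-1/2}\qquad\text{for }r\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
This is the usual entropy estimate. Test the two equations in \eqref{hp} by $\ln u$ and $\bv$ and add them. The terms $\int\bv\cdot\nabla u$ cancel, and $h(u_0)\le(u_0-1)^2$. The bound on $\int_Eu$ follows from $|u-1|\le C(\sqrt{h(u)}+h(u))$. The same inequality gives $|m-\frac13(r^3-\varepsilon^3)|\le C(1+\theta_0)r^{3/2}$ for $r\ge1$. Together with \eqref{id3} this yields \eqref{far}.
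\end{proof}

\section{A Priori Estimates for Approximate Solutions}

In this section $0\le\varepsilon\le\frac12$. We use only that $u\ge0$, that $u,u_r,v$ are continuous, and that \eqref{rad} holds for $\varepsilon\le r\le1$ and $0\le t<T$. We fix a number
\begin{equation}\label{M}
M\ge\norm{u_0}_{L^\infty}^{1/2}+\norm{v_0}_{L^\infty}+\sup_{t<T}m(1,t)^{1/2}.
\end{equation}
Then
\begin{equation}\label{init}
|w_0|+|V_0|+|\omega_0|+|\bar w_0|+\sqrt{X_0}\le CMr .
\end{equation}
No constant below depends on $\varepsilon$, $T$ or $M$. We set
\[
\kappa=0.46,\qquad\gamma=\tfrac1{30},\qquad\eta=\sqrt{1+X},\qquad B=\omega-\kappa\eta .
\]

We begin with the balance laws. Let $\psi>0$ be a $C^1$ function with $|\psi'|\le\gamma\psi$. It is always evaluated at $\bar w$, and we put
\[
a=3\big(1-\psi'(\bar w)/\psi(\bar w)\big)\in[2.9,\,3.1].
\]

\begin{lemma}\label{balance}
Let $E_-=e^{\omega-\kappa\eta}$, $E_+=e^{\omega+2\eta}$, $q_-=\frac{2\eta}\kappa+\frac2{\kappa^2}$ and $q_+=\eta-\frac12$. Then
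\begin{align}
\partial_t(\psi q_-E_-)+D(\psi uE_-)&\le\psi uE_-\Big(C-aB-\frac\eta{10}\Big),\label{out}\\
\partial_t(\psi q_+E_+)-D(\psi uE_+)&\le\psi uE_+\Big(C+aB-\frac\eta{20}\Big).\label{in}
\end{align}
\end{lemma}

\begin{proof}
Let $H=\psi(\bar w)e^\omega$, and let $g=g(X)>0$ be of class $C^2$. We have
\[
H_t=H\Big(u-\frac a3\bar w_t\Big),\qquad DH=H(V-a\omega).
\]
By \eqref{id1},
\begin{align*}
\partial_t(Hg)&=H\Big[\Big(u-\frac a3\bar w_t\Big)g+g'(Du+uV)\Big],\\
D(Hug')&=H\big[g'(Du+uV)-a\omega ug'+ug''(U-X)\big].
\end{align*}
The flux $Du+uV$ cancels in the difference. Using \eqref{id2}, we find
\begin{equation}\label{key}
\partial_t(Hg)-D(Hug')\le\frac H{r^2}\Big[-aXg+U(g+a\omega g'+Xg'')-U^2g''\Big].
\end{equation}

First take $g=q_-e^{-\kappa\eta}$, so that $g'=-e^{-\kappa\eta}$ and $g''=\frac\kappa{2\eta}e^{-\kappa\eta}$. The bracket in \eqref{key}, divided by $e^{-\kappa\eta}$, equals
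\[
Q_-=-aXq_-+U\Big(q_--a\omega+\frac{\kappa X}{2\eta}\Big)-\frac{\kappa U^2}{2\eta}.
\]
Since $q_-\ge2\eta/\kappa$, we have $aXq_-+\frac{\kappa U^2}{2\eta}\ge2U\sqrt{aX}\ge2\sqrt a\,U(\eta-1)$. Also $X\le\eta^2$ and $\omega=B+\kappa\eta$. Hence
\[
Q_-\le U\Big[C-aB-\Big(2\sqrt a+a\kappa-\frac2\kappa-\frac\kappa2\Big)\eta\Big].
\]
The coefficient in parentheses is at least $3.405+1.334-4.348-0.23>\frac1{10}$. This proves \eqref{out}.

Next take $g=q_+e^{2\eta}$, so that $g'=e^{2\eta}$ and $g''=e^{2\eta}/\eta$. The bracket divided by $e^{2\eta}$ is now
\[
Q_+=-aXq_++U\Big(q_++a\omega+\frac X\eta\Big)-\frac{U^2}\eta .
\]
We have $Xq_+/\eta=(\eta-1)(\eta+1)(1-\frac1{2\eta})\ge(\eta-1)^2$. Therefore $aXq_++U^2/\eta\ge2\sqrt a\,U(\eta-1)$, and
\[
Q_+\le U\big[C+aB-(2\sqrt a-2-a\kappa)\eta\big].
\]
The coefficient in parentheses increases with $a$ on $[2.9,3.1]$. It is at least $3.405-2-1.334>\frac1{20}$. This proves \eqref{in}.
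\end{proof}

\begin{remark}{\em
For $a=3$, the two coefficients are positive exactly when
\[
0.438\ldots=\frac2{\sqrt3+\sqrt8}<\kappa<\frac{2(\sqrt3-1)}3=0.488\ldots
\]
The whole argument depends on this interval being nonempty.}
\end{remark}

To localize in time we use $\bar w$ as a clock, which is possible because it is nondecreasing in $t$. For $k\in\R$ let $\psi_k(z)=1/\cosh(\gamma(z-k))$, and define
\[
Y_\pm(r;t,k)=\int_0^t\psi_k(\bar w)E_\pm u\,dt' .
\]

\begin{lemma}\label{clock}
For all $\beta>0$, $r$, $t$ and $k$,
\begin{gather}
\int_0^t\psi_k(\bar w)e^{-\beta|\omega|}u\,dt'\le C(1+\beta^{-1}),\label{clock1}\\
e^{\omega}\av{e^{-\kappa\eta}}\le e^{C(1+Mr)}+Y_-\big(r;t,\bar w(r,t)\big),\label{clock2}\\
e^{\omega}\av{e^{2\eta}}\le e^{C(1+Mr)}+Y_+\big(r;t,\bar w(r,t)\big).\label{clock3}
\end{gather}
\end{lemma}

\begin{proof}
Write $u=\bar w_t+\omega_t$. As $\bar w_t\ge0$, the first term contributes at most $\int_\R\psi_k\,dz$ to \eqref{clock1}. The second contributes $\int_0^t\psi_k(\bar w)\,\partial_{t'}f(\omega)\,dt'$, where $f(z)=\int_0^ze^{-\beta|s|}ds$. We have $|f|\le1/\beta$. The function $t'\mapsto\psi_k(\bar w)$ is bounded by $1$ and has total variation at most $2$. An integration by parts gives \eqref{clock1}.

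Now let $k=\bar w(r,t)$. For $t'\le t$ we have $\bar w(r,t')\le k$, so
\[
e^{-k}\le\psi_k(\bar w(r,t'))\,e^{-\bar w(r,t')} .
\]
Insert this in the definition of $e^\omega\av\cdot$, and use \eqref{init} for the term at $t'=0$. This gives \eqref{clock2} and \eqref{clock3}.
\end{proof}

The outward law shows that $w$ can have a deep well in $B_r$ only if $B_r$ contains much mass.

\begin{lemma}\label{lemout}
For $\varepsilon\le r\le1$ we have $\omega\le\kappa\sqrt X+C(1+Mr)$. In particular $B\le C(1+Mr)$.
\end{lemma}

\begin{proof}
Where $C+1-aB-\eta/10$ is positive, we have $B\le C$ and $\eta\le C(1+|B|)$. Hence also $|\omega|\le C(1+|B|)$ there. It follows that
\[
e^B\Big(C+1-aB-\frac\eta{10}\Big)\le Ce^{-\beta|\omega|}
\]
for an absolute $\beta>0$. Take $\psi=\psi_k$ in \eqref{out}, add $\psi_kuE_-$ to both sides and integrate over $(0,t)$. We drop the nonnegative term at time $t$. By \eqref{clock1} and \eqref{init},
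\[
DY_-+Y_-\le e^{C(1+Mr)} .
\]
If $\varepsilon>0$, then $\omega=0$ at $r=\varepsilon$, so $Y_-(\varepsilon)\le C$ by \eqref{clock1}. If $\varepsilon=0$, then $rY_-\to0$ as $r\to0$. Integrating $\partial_r(rY_-)$, we obtain $Y_-\le e^{C(1+Mr)}$ for all $t$ and $k$. Then \eqref{clock2} and Jensen's inequality give
\[
\omega\le\kappa\av\eta+C(1+Mr)\le\kappa\sqrt{1+\av X}+C(1+Mr).
\]
At a point where $V\ge0$, \eqref{id3} gives $\av X\le X+Mr$, and the claim follows.

For a general point $(r,t)$, let $s$ be the largest radius in $[\varepsilon,r]$ with $V(s,t)\ge0$, and let $s=\varepsilon$ if there is none. Since $D(r^3\omega)=r^3V$, we have $r^3\omega(r)\le s^3\omega(s)$. If $s=\varepsilon$, the right side is zero. Otherwise we use the bound just proved at $s$, together with $X(s)\le rX(r)/s$:
\[
\omega(r)\le\Big(\frac sr\Big)^3\Big(\kappa\sqrt{\frac rsX(r)}+C(1+Ms)\Big)\le\kappa\sqrt{X(r)}+C(1+Mr).\qedhere
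\]
\end{proof}

This controls the term $aB$ in the inward law. Since $aB\le-2|B|+6\max\{B,0\}$, inequality \eqref{in} becomes
\begin{equation}\label{in2}
\partial_t(\psi q_+E_+)-D(\psi uE_+)\le\psi uE_+\Big(C(1+Mr)-2|B|-\frac\eta{20}\Big).
\end{equation}

\begin{lemma}\label{lemin}
There is an absolute $\delta\in(0,1)$ such that, with $\Lambda(r)=1+Mr^\delta$,
\begin{equation}\label{inb}
Y_+(r;t,k)\le e^{C\Lambda(r)},\qquad\omega+2\sqrt{1+\av X}\le C\Lambda(r)
\end{equation}
for $\varepsilon\le r\le1$ and all $t$ and $k$.
\end{lemma}

\begin{proof}
Let $L\ge1$, and add $L\psi_kuE_+$ to both sides of \eqref{in2} with $\psi=\psi_k$. The right side is then positive only where $|B|+\eta\le C(L+Mr)$. So it is at most $e^{C(L+Mr)}\psi_ke^{-|\omega|}u$. Integrating in time and using \eqref{clock1} and \eqref{init}, we get
\begin{equation}\label{ode}
-DY_++LY_+\le e^{C_1(L+Mr)}\qquad\text{for every }L\ge1,
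\end{equation}
with an absolute $C_1\ge1$.

At $r=1$ we have $X\le M^2$, and $\omega\le C(1+M)$ by Lemma \ref{lemout}. Hence $E_+\le e^{C(1+M)}e^{-|\omega|}$ there. By \eqref{clock1}, $Y_+(1)<e^{C_2(1+M)}$ for an absolute $C_2\ge4C_1$.

Set $\delta=1/(8C_1)$ and fix $t$ and $k$. Suppose that $Y_+=e^{C_2\Lambda}$ somewhere, and consider the largest such radius. There
\[
D\ln Y_+\le C_2D\Lambda\le\delta C_2\Lambda .
\]
Choose $L=C_2\Lambda/(2C_1)\ge2$ in \eqref{ode}. Since $Mr\le\Lambda$, we have $C_1(L+Mr)\le C_2\Lambda$. Thus
\[
D\ln Y_+\ge L-1\ge\frac L2=2\delta C_2\Lambda,
\]
a contradiction. This proves the first bound in \eqref{inb}. The second follows from \eqref{clock3} and Jensen's inequality, because $X\mapsto e^{2\sqrt{1+X}}$ is convex on $[0,\infty)$.
\end{proof}

The bound \eqref{inb} controls the mass only where $\omega$ is not too negative. We therefore show next that $w$ cannot form a steep peak.

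\begin{lemma}\label{lempeak}
For $\varepsilon\le r\le\rho\le1$ with $r>0$,
\begin{equation}\label{peak}
\bar w(r,t)\le\bar w(\rho,t)+C\Lambda(\rho)\Big(1+\ln\frac\rho r\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\rho$ and $t$, and write $\Lambda=\Lambda(\rho)$ and $k=\bar w(\rho,t)$. By \eqref{init}, $k\ge-C\Lambda$. Let
\[
Z(r)=\int_0^te^{\gamma\bar w}E_+u\,dt' .
\]
At radius $\rho$, split $[0,t]$ into the sets where $k-j-1<\bar w\le k-j$, for $j=0,1,\dots$. On the $j$-th set, $e^{\gamma\bar w}\le2e^{\gamma(k-j)}\psi_{k-j}(\bar w)$. Summing the first bound in \eqref{inb} over $j$ gives $Z(\rho)\le e^{\gamma k+C\Lambda}$.

Now \eqref{in2} with $\psi(z)=e^{\gamma z}$ yields $-DZ\le C\Lambda Z+e^{C\Lambda}$ for $r\le\rho$. Hence
\[
Z(r)\le(\rho/r)^{C\Lambda}e^{\gamma k+C\Lambda}.
\]
On the other hand, $e^{(\gamma-1)\bar w}$ is nonincreasing in time, so
\[
Z\ge e^{(\gamma-1)\bar w}(e^w-e^{w_0})\ge e^{\gamma\bar w+\omega}-e^{\gamma\bar w_0+\omega_0}.
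\]
Combining the last two inequalities with \eqref{init}, we obtain
\begin{equation}\label{peak2}
\phi(r)+\omega(r,t)\le\gamma k+C\Lambda,\qquad\text{where }\ \phi(r)=\gamma\bar w(r,t)+C_3\Lambda\ln\frac r\rho .
\end{equation}

The function $\phi$ attains its maximum over $[\varepsilon,\rho]$ at a positive radius. If this radius is $\rho$, the maximum is $\gamma k$. If it is $\varepsilon$, then $\omega=0$ there. If it is interior, then $D\phi=0$ gives $\omega=-C_3\Lambda/(3\gamma)$. In the last two cases we apply \eqref{peak2}. In all cases $\max\phi\le\gamma k+C\Lambda$, which is \eqref{peak}.
\end{proof}

We can now prove the main estimate.

\begin{proposition}\label{main}
For $\varepsilon\le r\le1$, $r>0$ and $0\le t<T$,
\begin{gather}
X+|V|\le K(1+Mr^\delta)^2,\label{m1}\\
\int_0^tu(r,t')\,dt'\le K\Big(\ln\frac1r+1+M+M^2t\Big).\label{m2}
\end{gather}
\end{proposition}

\begin{proof}
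{\bf Step 1}. For $r\ge\frac14$ we have $X\le4M^2\le C\Lambda(r)^2$. So let $r\le\frac14$, fix $t$, and write $\Lambda=\Lambda(4r)\le4\Lambda(r)$. By \eqref{id1} and \eqref{peak},
\[
3\int_r^{2r}\omega\,\frac{ds}s=\bar w(2r)-\bar w(r)\ge-C\Lambda .
\]
Together with \eqref{inb}, this gives $C_4>0$ and $s_1\in[r,2r]$ such that
\[
\omega(s_1)\ge-C_4\Lambda,\qquad\omega\le C_4\Lambda\ \text{ on }[r,4r].
\]
Since $4\ln2>2$, there is a first radius $s\in[s_1,2s_1]$ at which $D\omega\le4C_4\Lambda$. As $\omega$ increases on $[s_1,s]$, we have
\[
\omega(s)\ge-C_4\Lambda,\qquad V(s)=D\omega(s)+3\omega(s)\le7C_4\Lambda .
\]
Now \eqref{inb} gives $\av X(s)\le C\Lambda^2$, and then \eqref{id3} gives $X(s)\le C\Lambda^2$. Since $m$ is nondecreasing in $r$, we conclude that $X(r)\le4X(s)\le C\Lambda(r)^2$. This holds for every $t$, so the same bound holds for $\av X$. By \eqref{id3} it holds for $|V|$, which proves \eqref{m1}.

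{\bf Step 2}. Apply \eqref{peak} on the dyadic intervals between $r$ and $1$. Since $\sum_jM2^{-j\delta}\le CM$,
\begin{equation}\label{dyad}
\bar w(r,t)\le\bar w(1,t)+C\Big(1+M+\ln\frac1r\Big).
\end{equation}
By \eqref{id2}, $\bar w(1,t)\le CM+3M^2t+\varepsilon^3\bar w(\varepsilon,t)$, where the last term is absent if $\varepsilon=0$. We estimate this term by \eqref{dyad} and absorb it, using $\varepsilon\le\frac12$. The result is $\bar w(1,t)\le C(1+M+M^2t)$. Finally, $\int_0^tu\,dt'=\bar w+\omega-w_0$. So \eqref{m2} follows from \eqref{dyad}, \eqref{inb} and \eqref{init}.
\end{proof}

\section{Proof of Theorem \ref{th1}}

We approximate $\R^3$ by the annuli $\Omega_\varepsilon$. By cutting off and mollifying, choose smooth radial data $(u_0^\varepsilon,\bv_0^\varepsilon)$ with the following properties. They satisfy $u_0^\varepsilon>0$, they equal $(1,{\bf0})$ outside a compact subset of $\Omega_\varepsilon$, and their $L^\infty$ norms do not exceed those of $(u_0,\bv_0)$. Along a sequence $\varepsilon\to0$, the difference $(u_0^\varepsilon-u_0,\bv_0^\varepsilon-\bv_0)$ tends to zero in $L^2$ and almost everywhere.

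\begin{proposition}\label{annulus}
The no-flux problem for \eqref{hp} on $\Omega_\varepsilon$ with these data has a global regular solution $(u^\varepsilon,\bv^\varepsilon)$.
\end{proposition}

\begin{proof}
We omit the superscript. For a continuous radial function $u$, define $w$, $m$ and $\av\cdot$ as in Section 2, and set
\begin{equation}\label{vform}
v[u]=e^{w_0-w}v_0+r^{-2}(m-\av m).
\end{equation}
This map is locally Lipschitz in the supremum norm. The Neumann heat semigroup satisfies $\norm{e^{t\Delta}\nabla\cdot{\bf f}}_{L^\infty}\le C(\varepsilon)t^{-1/2}\norm{\bf f}_{L^\infty}$ for $t\le1$. Hence
\[
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-t')\Delta}\nabla\cdot(u\bv[u])\,dt'
\]
has a local solution by contraction, which continues as long as $u$ stays bounded.

Regarded as a linear equation with bounded drift, the equation for $u$ shows that $u$ is positive and H\"older continuous. Then $v$ is H\"older continuous by \eqref{vform}. The Schauder estimates for conormal problems \cite[Ch.~VI]{Lie} now show that $u_r$ is continuous. Thus $m_t=r^2(u_r+uv)$. Differentiating \eqref{vform} gives $v_t=r^{-2}m_t-uv=u_r$, so the solution is regular.

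The total mass is conserved. By \eqref{vform}, $|v|$ is therefore bounded independently of time, with a bound depending on $\varepsilon$. Hence $u$ is bounded on finite time intervals, and the solution is global.
\end{proof}

{\bf Step 1. Uniform bounds}. By Lemma \ref{entropy}, condition \eqref{M} holds with $M=CA$ for small $\varepsilon$. So Proposition \ref{main} gives \eqref{morrey} for $(u^\varepsilon,\bv^\varepsilon)$, where we extend both functions by zero outside $\Omega_\varepsilon$.

Let $2\varepsilon\le|x|=r\le r_*$. On $B_{r/2}(x)$ we then have $r|\bv^\varepsilon|\le C$ and $\int u^\varepsilon\le Cr$. Moreover $r^2\norm{u_0}_{L^\infty}\le1$. Lemma \ref{dgnm} gives \eqref{point} at $x$.

For $|x|\ge r_*/2$, the field $\bv^\varepsilon$ is bounded by $C(A)$, by \eqref{morrey} and \eqref{far}. Lemmas \ref{entropy} and \ref{dgnm} then give \eqref{outer} for $r_*\le|x|\le1/\varepsilon-1$.

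{\bf Step 2. Passage to the limit}. By the H\"older estimate in Lemma \ref{dgnm}, a subsequence of $u^\varepsilon$ converges to some $u$, locally uniformly on $\{x\ne0,\ t>0\}$. The bound $m^\varepsilon\le C(A)r$ for $r\le1$ prevents concentration at the origin. Hence $u^\varepsilon\to u$ in $L^1_{loc}$ and $m^\varepsilon\to m$. By \eqref{vform}, $v^\varepsilon\to v:=v[u]$ almost everywhere, and in $L^1_{loc}$ by \eqref{morrey}. The limit inherits \eqref{morrey}-\eqref{outer}, \eqref{ent}, \eqref{far} and \eqref{m2}.

Away from the origin, $\nabla u^\varepsilon$ converges weakly in $L^2_{loc}$ by \eqref{ent}, and $u^\varepsilon\bv^\varepsilon$ converges boundedly. Near the origin we use \eqref{ent}, \eqref{morrey} and \eqref{m2}. For $\rho\le1$,
\begin{gather*}
\int_0^T\!\!\int_{B_\rho\cap\Omega_\varepsilon}|\nabla u^\varepsilon|\le2\Big(\iint|\nabla\sqrt{u^\varepsilon}|^2\Big)^{1/2}\Big(\int_0^T\!\!\int_{B_\rho}u^\varepsilon\Big)^{1/2}\le C(A,T)\rho^{1/2},\\
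\int_0^T\!\!\int_{B_\rho}u^\varepsilon|\bv^\varepsilon|\le C(A,T)\int_{B_\rho}\frac{1+\ln(1/|x|)}{|x|}\,dx .
\end{gather*}
Both bounds tend to zero with $\rho$, uniformly in $\varepsilon$.

Integration of $\nabla u^\varepsilon$ by parts against a test function produces a boundary term on $|x|=\varepsilon$. By \eqref{m2} this term is $O(\varepsilon^2\ln(1/\varepsilon))$. Therefore the limit of $\nabla u^\varepsilon$ is the distributional gradient of $u$, and we may pass to the limit in both identities of Definition \ref{def}.

{\bf Step 3. Large-time behavior}. We have $(\sqrt u-1)^2\le h(u)$, and a point has zero capacity in $\R^3$. So \eqref{ent} and Sobolev's inequality give
\[
\int_0^\infty\norm{\sqrt u-1}_{L^6}^2\,dt<\infty .
\]
By Lemma \ref{dgnm}, $u$ is uniformly continuous on $\{|x|\ge\rho,\ t\ge1\}$. Hence $u\to1$ uniformly on $\{|x|\ge\rho\}$, for every $\rho>0$.

It follows that $w-w_0\to\infty$ uniformly on these sets. Using \eqref{morrey} near the origin, we also get $m\to r^3/3$ locally uniformly in $r$. The weight which $\av\cdot$ gives to a fixed time interval tends to zero. So $\av m\to r^3/3$ as well, uniformly on compact subsets of $(0,\infty)$. By \eqref{vform}, $v\to0$ uniformly on these compact sets, and by \eqref{far} uniformly on $\{r\ge\rho\}$.

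The two Lebesgue norms in \eqref{asym} tend to zero by dominated convergence near the origin, using \eqref{point}. For $\bv$ away from the origin, we interpolate with the $L^2$ bound in \eqref{ent}. Theorem \ref{th1} is proved.\qed

\section{Proof of Theorems \ref{th2} and \ref{th3}}

\begin{proof}[Proof of Theorem \ref{th2}]
The $H^3$ solution is radial by uniqueness, nonnegative by the maximum principle, and regular by Sobolev's embedding. So Step 1 of Section 4 applies with $\varepsilon=0$. This gives \eqref{morrey}-\eqref{outer} and the upper bound in (i).

Suppose that the lower bound in (i) fails, so that $\limsup_{r\to0}\sup_tX<2$. By \eqref{id3} there are $\sigma,\rho\in(0,1)$ with $V\le2-\sigma$ for $r\le\rho$. The mass function satisfies
\[
m_t=m_{rr}-\frac{2-V}r\,m_r,\qquad m_r\ge0,\qquad m(0,t)=0 .
\]
Thus $r^{1+\sigma}$ is a stationary supersolution on $(0,\rho)$. By comparison, $m\le Nr^{1+\sigma}$ for a constant $N$ which depends on the solution but not on $t$. Then \eqref{id3} gives $V\le N'r^\sigma$. Now
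\[
\int_0^rs^2\exp(-N's^\sigma/\sigma)\,ds
\]
is a stationary supersolution, so $m\le N''r^3$. By \eqref{id3} and \eqref{outer}, $\bv$ is bounded on $\R^3\times[0,T_*)$. It is also bounded in $L^2$, hence in $L^6$. This contradicts Lemma \ref{local}.

We turn to (ii). If $b<\frac12$, then \eqref{point} bounds the two rescaled functions by $K\tau^{2-4b}|y|^{-2}$ and $K\tau^{1-2b}|y|^{-1}$. Both bounds tend to zero.

Let $b=\frac12$, and let $(P,S)$ be the radial profiles of the limit, regarded as functions of $y=r/\sqrt\tau$. Then $(\tau^{-1}P,\tau^{-1/2}S)$ solves \eqref{rad}, and $0\le P\le Ky^{-2}$. The profile equations are
\begin{equation}\label{prof}
P=P(0)+\frac{yS}2,\qquad P'+PS=\frac{yP}2-\frac1{2y^2}\int_0^ys^2P\,ds .
\end{equation}
If $P\equiv0$, then $S\equiv0$. Otherwise $P>0$ by the strong maximum principle. Expanding \eqref{prof} at the origin gives
\[
P''(0)=S'(0)=\frac{P(0)}{3(1+P(0))}\in\Big(0,\frac13\Big).
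\]

We claim that $S<y/2$ for all $y>0$. At a first point where $S=y/2$, the first equation in \eqref{prof} gives $P'=\frac12(yS)'\ge y/2$. The second gives $P'<0$. This contradiction proves the claim.

Multiply the second equation in \eqref{prof} by $y^2$ and differentiate. At a point where $P'=0$, and hence $S'=-S/y$, this yields $P''=P(1-S/y)>0$. So $P'$, which is positive near the origin, has no first zero. Thus $P$ is increasing, which contradicts $P\le Ky^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
For fixed $\nu$, the construction of Section 4 applies to \eqref{hp} with $\nu\Delta u$ in place of $\Delta u$. We set
\[
c=c_0\exp\Big(-\int_0^tu\,dt'\Big).
\]
Then $c_t=-uc$ and $\nabla\ln c=-\bv$, so $(u,c)$ is a weak solution of \eqref{ks}. The decay of $c$ follows from the uniform convergence $u\to1$ on $\{|x|\ge\rho\}$.

It remains to follow the dependence on $\nu$. In \eqref{ent} only the dissipation is multiplied by $\nu$. So the approximate solutions satisfy $m(1,t)\le CA^2$ for every $\nu$. The rescaled pair
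\[
(\nu^{-2}u,\ \nu^{-1}v)(r,t/\nu)
\]
satisfies \eqref{rad}, and it satisfies \eqref{M} with $M=CA/\nu$. Proposition \ref{main}, written in the original variables, gives
\[
\frac mr\le K(\nu+Ar^\delta)^2,\qquad\int_0^tu\,dt'\le K\Big(\nu\ln\frac1r+\nu+A+A^2t\Big).
\]
These bounds pass to the limit. Since $\nu\le1\le A$, they imply \eqref{nu}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CPZ} L. Corrias, B. Perthame and H. Zaag, Global solutions of some chemotaxis and angiogenesis systems in high space dimensions, {\it Milan J. Math.}, 72 (2004), 1-29.

\bibitem{DL} C. Deng and T. Li, Well-posedness of a 3D parabolic-hyperbolic Keller-Segel system in the Sobolev space framework, {\it J. Differential Equations}, 257 (2014), 1311-1332.

\bibitem{FZ} J. Fan and K. Zhao, Blow up criteria for a hyperbolic-parabolic system arising from chemotaxis, {\it J. Math. Anal. Appl.}, 394 (2012), 687-695.

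\bibitem{FT} A. Friedman and J.I. Tello, Stability of solutions of chemotaxis equations in reinforced random walks, {\it J. Math. Anal. Appl.}, 272 (2002), 138-163.

\bibitem{GXZZ} J. Guo, J.X. Xiao, H.J. Zhao and C.J. Zhu, Global solutions to a hyperbolic-parabolic coupled system with large initial data, {\it Acta Math. Sci. Ser. B}, 29 (2009), 629-641.

\bibitem{Hao} C. Hao, Global well-posedness for a multidimensional chemotaxis model in critical Besov spaces, {\it Z. Angew. Math. Phys.}, 63 (2012), 825-834.

\bibitem{JL} W. J\"ager and S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, {\it Trans. Amer. Math. Soc.}, 329 (1992), 819-824.

\bibitem{KS} E.F. Keller and L.A. Segel, Traveling bands of chemotactic bacteria: a theoretical analysis, {\it J. Theor. Biol.}, 30 (1971), 235-248.

\bibitem{LSU} O.A. Lady\v zenskaja, V.A. Solonnikov and N.N. Ural'ceva, {\it Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

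\bibitem{LS} H.A. Levine and B.D. Sleeman, A system of reaction diffusion equations arising in the theory of reinforced random walks, {\it SIAM J. Appl. Math.}, 57 (1997), 683-730.

\bibitem{LSN} H.A. Levine, B.D. Sleeman and M. Nilsen-Hamilton, A mathematical model for the roles of pericytes and macrophages in the initiation of angiogenesis. I, {\it Math. Biosci.}, 168 (2000), 77-115.

\bibitem{LLZ} D. Li, T. Li and K. Zhao, On a hyperbolic-parabolic system modeling chemotaxis, {\it Math. Models Methods Appl. Sci.}, 21 (2011), 1631-1650.

\bibitem{LPZ} D. Li, R. Pan and K. Zhao, Quantitative decay of a one-dimensional hybrid chemotaxis model with large data, {\it Nonlinearity}, 28 (2015), 2181-2210.

\bibitem{Lie} G.M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, On the implosion of a compressible fluid II: singularity formation, {\it Ann. of Math.}, 196 (2022), 779-889.

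\bibitem{Na} J. Na, Finite-time blow-up in hyperbolic Keller-Segel system of consumption type with logarithmic sensitivity, arXiv:2212.03758.

\bibitem{NRS} J. Ne\v cas, M. R\r u\v zi\v cka and V. \v Sver\'ak, On Leray's self-similar solutions of the Navier-Stokes equations, {\it Acta Math.}, 176 (1996), 283-294.

\bibitem{PWZ} H.Y. Peng, Z.A. Wang and C.J. Zhu, Global weak solutions and asymptotics of a singular PDE-ODE chemotaxis system with discontinuous data, arXiv preprint, November 2019.

\bibitem{SWY} F. Shi, W. Wang and G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.

\bibitem{WWZ} D. Wang, Z.A. Wang and K. Zhao, Cauchy problem of a system of parabolic conservation laws arising from the singular Keller-Segel model in multi-dimensions, {\it Indiana Univ. Math. J.}, 70 (2021), 1-47.

\bibitem{WH} Z.A. Wang and T. Hillen, Shock formation in a chemotaxis model, {\it Math. Methods Appl. Sci.}, 31 (2008), 45-70.

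\bibitem{WXY} Z.A. Wang, Z. Xiang and P. Yu, Asymptotic dynamics on a singular chemotaxis system modeling onset of tumor angiogenesis, {\it J. Differential Equations}, 260 (2016), 2225-2258.

\bibitem{Win} M. Winkler, Renormalized radial large-data solutions to the higher-dimensional Keller-Segel system with singular sensitivity and signal absorption, {\it J. Differential Equations}, 264 (2018), 2310-2350.

\end{thebibliography}
\end{document}
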